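\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pf}[1]{\medskip\noindent{Proof of #1}.\ }

\begin{document}
\title{Optimal estimation of the wave speed\\ in a hyperbolic linear SPDE model from sampled data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We study the speed of a damped stochastic wave equation in $d$ space dimensions, given $n$ observations on a space-time grid.
Approximate coordinate processes are demodulated with a preliminary estimator and thinned to two time blocks.
This gives an adaptive estimator which uses modes far beyond the resolution of the grid.
For rough noise and all speeds outside a small set, its error is of order $n^{-1/2-1/d}$, and no estimator does better.
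The optimal rate is also found for smoother noise. In some borderline cases the two bounds differ by a logarithmic factor.
For $d\ge3$ and noise that is not too rough no speed is exceptional, so that the rate is minimax, whereas for $d=1$ exceptional speeds exist.

\section{Introduction}

Our model is the stationary solution of the hyperbolic linear stochastic partial differential equation (SPDE)
\begin{equation}\label{spde}
\partial_t^2X_t(y)+2\gamma\,\partial_tX_t(y)=\theta^2\Delta X_t(y)+\sigma(-\Delta)^{-\alpha/2}\dot W_t(y),
\qquad (t,y)\in[0,1]\times(0,1)^d,
\end{equation}
with zero boundary values. Here $\dot W$ is space-time white noise, and $\gamma>0$ and $\alpha\ge0$ are known.
The wave speed $\theta\in\Theta=[\theta_-,\theta_+]$, where $0<\theta_-<\theta_+$, and the volatility $\sigma>0$ are unknown.
We put $a=2+2\alpha$ and assume $a>d$, which is the condition for point values to exist.
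One observes $X_{t_i}(y_j)$ at $t_i=i/N$, $i=1,\dots,N$, and $y_j=j/M$, $j\in\mathcal K=\{1,\dots,M-1\}^d$.
The integer $N=N(M)$ is such that $N/M$ stays between two positive constants. The sample size is thus $n\asymp M^{d+1}$.

For parabolic SPDEs, estimation from such data is well developed; see Cialenco (2018), Kaino and Uchida (2019), Bibinger and Trabs (2020) and Tonaki et al.\ (2026).
Hildebrandt and Trabs (2021) found the optimal rate for the heat equation on an interval up to a logarithm.
Less is known for hyperbolic equations.
Liu and Lototsky (2010) obtained the rate $m^{-1/2-1/d}$ for the speed when $m$ Fourier modes are observed exactly and in continuous time.
We refer to Ziebell (2024) and Tiepner and Ziebell (2024) for local measurements, to Pasemann and Rei{\ss} (2025) for information bounds under observation noise, and to Markussen (2003) for a fixed grid and a long time span.
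The work closest to ours is that of Assaad et al.\ (2022) and Tiepner et al.\ (2026), who derived moment estimators of the speed from variations of a discretely sampled wave equation on the whole space.
To our knowledge, no rate faster than $n^{-1/2}$ has been obtained from point observations of a stochastic wave equation, and the optimal rate has been an open problem.

This paper determines that rate for the model (\ref{spde}).
For $l\in\Z^d$ let $e_l(y)=2^{d/2}\prod_{p}\sin(\pi l_py_p)$.
The coordinate process $x_l(t)=\int X_t(y)e_l(y)dy$ is a damped oscillator with frequency $\omega_l=\pi\theta|l|$, and its approximation from the data is
\[
\check x_l(t)=M^{-d}\sum_{j\in\mathcal K}X_t(y_j)e_l(y_j).
\]
Our starting point is the method of Kaino and Uchida (2019). They insert a preliminary estimator in a sum of this kind, thin the result in time, and treat it as an observed coordinate process.
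We apply the plug-in step to the time variable.
The sum $\check x_l$ cannot distinguish $l$ from its aliases in $l+2M\Z^d$, but the aliases oscillate at different frequencies, and a good preliminary estimator separates them.
It turns out that the data are worth all modes with $|l|$ up to
\[
K_M=M^{1+\min\{1/d,\,2/a\}},\qquad\mbox{which gives the rate}\qquad r_M=K_M^{-1-d/2}.
\]
This is polynomially faster than $n^{-1/2}$. It is also faster than the rate $M^{-1-d/2}$ obtained from continuous observation of the $M^d$ modes which the grid resolves.
If $a\le2d$, then $r_M\asymp n^{-1/2-1/d}$.
For multi-step estimators of diffusions see Kamatani and Uchida (2015), for frequency estimation from signs see Kedem (1986), and for a related rate $n^{-3/2}$ in a lead-lag model see Koike (2017).

Section 2 constructs the estimator and gives upper and lower bounds outside a small set of speeds.
Section 3 asks whether this set can be removed.
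Examples are collected in Section 4, and all proofs are in Section 5.

\section{The case that $\theta$ is typical}

Put $[l]=l+2M\Z^d$ and $\mathbb L=\bigcup_{k\in\mathcal K}[k]$.
The map $l\mapsto(|l_1|,\dots,|l_d|)$ is injective on $\mathbb L$, so the processes $x_l$, $l\in\mathbb L$, are independent.
Their covariance functions are $(\sigma/\theta)^2r_l$, where
\begin{equation}\label{cov}
r_l(\tau)=\frac{(\pi|l|)^{-a}}{4\gamma}e^{-\gamma|\tau|}\Big(\cos\nu_l\tau+\frac{\gamma}{\nu_l}\sin\nu_l|\tau|\Big),\qquad \nu_l=\sqrt{\omega_l^2-\gamma^2},
\end{equation}
with analytic continuation when $\omega_l\le\gamma$.
Discrete orthogonality of the sines gives
\begin{equation}\label{alias}
\check x_l=\sum_{l'\in[l]}x_{l'},\qquad l\in\mathbb L.
\end{equation}
Hence the vectors $(\check x_k(t_i))_{i\le N}$, $k\in\mathcal K$, are independent. They form an invertible linear transform of the data.
We write $\langle u\rangle$ for the distance from $u$ to $2\pi N\Z$, and
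$\mathcal I(K)=\{l\in\mathbb L:K\le|l|\le2K\}$.

\subsection{Preliminary estimation of $\theta$}

Let $K_0=M^{1/2}$ and $\tau_0=N^{-1}\lfloor N/(4\theta_+K_0)\rfloor$. We begin with
\[
\hat\theta_0=\frac{\#\{l\in\mathcal I(K_0):\check x_l(t_1)\check x_l(t_1+\tau_0)<0\}}{\tau_0\sum_{l\in\mathcal I(K_0)}|l|}.
\]

\subsection{Adaptive estimation of $\theta$}

Fix a nonzero $w\in C_c^\infty(0,1/2)$ with $w\ge0$, and put $\delta=1/\log M$.
Given a level $K$ and a preliminary estimate, one step of the procedure is the following.
Let $\vartheta$ be a point of $\Theta\cap(\delta/K)\Z$ nearest to the preliminary estimate; this rounding is Le Cam's device.
Put $v_l=\pi\vartheta|l|$ and $\mathcal J=\{l\in\mathcal I(K):\langle2v_l\rangle\ge\log M\}$.
For $l\in\mathcal J$ the demodulated coordinate process is thinned to the two numbers
\[
A_l=\frac1N\sum_{i=1}^Nw(t_i)\cos(v_lt_i)\check x_l(t_i),\qquad
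B_l=\frac1N\sum_{i=1}^Nw(t_i-\tfrac12)\sin(v_lt_i)\check x_l(t_i).
\]
For fixed $\vartheta$, their correlation $\rho_l(\theta)$ is given by (\ref{cov}) and (\ref{alias}) and is free of $\sigma$. Define
\[
S=\sum_{l\in\mathcal J}{\rm sgn}(A_lB_l),\qquad F(\theta)=\frac2\pi\sum_{l\in\mathcal J}\arcsin\rho_l(\theta).
\]
By Sheppard's formula, $F(\theta)$ is the mean of $S$ when $\vartheta$ is not random.
The new estimate is the smallest minimizer of $|S-F(\theta)|$ over $\{\theta\in\Theta:|\theta-\vartheta|\le3\delta/K\}$.

For $M^{9/10}\le K\le M^2$, start from $\hat\theta_0$ and carry out this step at the levels $K^{(m)}=K^{(3/4)^{9-m}}$, $m=1,\dots,9$.
Call the successive estimates $\hat\theta_m$, and set $\hat\theta(K)=\hat\theta_9$. Finally, let
\[
\bar K_M=\begin{cases}K_M(\log M)^{-1/d},&a=2d,\\ K_M,&\mbox{otherwise},\end{cases}
\qquad
\underline r_M=\begin{cases}r_M(\log M)^{-1/2},&d=2,\ a<4,\\ r_M,&\mbox{otherwise}.\end{cases}
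\]

\begin{theorem}\label{t1}
There are $p,C>0$ with the following property.
Let $M$ be large, $M^{-1/(10d)}\le\eta\le1$ and $K=\eta\bar K_M$.
Then there is a set $\Theta_{M,\eta}\subset\Theta$ with ${\rm Leb}(\Theta\setminus\Theta_{M,\eta})\le C\eta^p$ such that
\begin{equation}\label{upper}
P_{\theta,\sigma}\big(|\hat\theta(K)-\theta|>xK^{-1-d/2}\big)\le C(x^{-2}+M^{-p})
\end{equation}
for all $\theta\in\Theta_{M,\eta}$, $\sigma>0$ and $x>0$.
\end{theorem}

\begin{theorem}\label{t2}
There is $C>0$ such that, for large $M$, every $\sigma>0$, every $x\in(0,1]$ and every estimator $\tilde\theta$, which may depend on $\sigma$,
\[
\int_\Theta P_{\theta,\sigma}\big(|\tilde\theta-\theta|\le x\,\underline r_M\big)\,d\theta\le C\sqrt x.
\]
\end{theorem}

With $\eta$ a small constant, the two bounds have the same order unless $a=2d$, or $d=2$ and $a<4$.
In those cases they differ by a power of $\log M$.

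\begin{corollary}\label{c1}
Fix $\sigma$, let $M\to\infty$ along the powers of $2$, and put $K=e^{-\sqrt{\log M}}\bar K_M$.
Let $\tilde\theta_M$ be any sequence of estimators.
Then, for almost every $\theta\in\Theta$ and all $\epsilon>0$,
\[
P_{\theta,\sigma}\big(|\hat\theta(K)-\theta|\le r_MM^{\epsilon}\big)\to1,\qquad
P_{\theta,\sigma}\big(|\tilde\theta_M-\theta|\le r_MM^{-\epsilon}\big)\to0.
\]
\end{corollary}

\section{The case that $\theta$ is arbitrary}

Whether there are exceptional speeds depends on the dimension.

\begin{theorem}\label{t3}
Let $d\ge3$ and $a>d+1$. Fix a sufficiently small $\eta>0$ and put $K=\eta\bar K_M$.
For large $M$, (\ref{upper}) holds for all $\theta\in\Theta$, $\sigma>0$ and $x>0$.
In particular, $r_M$ is the minimax rate if $a\neq2d$.
\end{theorem}

For $d=1$, the frequencies of all aliases may coincide modulo $2\pi N$.

\begin{theorem}\label{t4}
Let $d=1$, $N=M$ and $\theta_-\le1<\theta_+$.

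{\rm(i)} Put $h=\epsilon M^{-\max\{3/2,\,a/(a-1)\}}$ with $\epsilon>0$ sufficiently small. For large $M$, every $\sigma$ and every estimator $\tilde\theta$,
\[
\max_{\theta\in\{1,1+h\}}P_{\theta,\sigma}(|\tilde\theta-\theta|\ge h/2)\ge1/4.
\]

{\rm(ii)} If $a>2$ and $K=\eta M$ with $\eta>0$ fixed and sufficiently small, then for large $M$, (\ref{upper}) holds for all $\theta\in\Theta$.
In particular, $M^{-3/2}$ is the minimax rate if $a\ge3$.
\end{theorem}

For every $a\ge2$ the number $h$ is polynomially larger than $r_M=M^{-3/2-3/a}$.
The exceptional set in Theorem \ref{t1} is therefore unavoidable in general.
We do not determine the worst-case rate when $d=2$, when $d\ge3$ and $a\le d+1$, or when $d=1$ and $a<3$.

\section{Examples}

\subsection{The case that $d=1$}
For white noise, $\alpha=0$, the optimal rate at typical speeds lies between $n^{-3/2}$ and $(n/\log n)^{-3/2}$.
If $N=M$, no estimator improves on $n^{-1}$ uniformly near $\theta=1$.
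For $\alpha=1/2$ the optimal typical rate is exactly $n^{-5/4}$, while the minimax rate in the setting of Theorem \ref{t4} is $n^{-3/4}$.

\subsection{The case that $d=2$ or $d=3$}
For $d=2$ and $0<\alpha<1$ the optimal typical rate lies between $n^{-1}(\log n)^{-1/2}$ and $n^{-1}$.
For $d=3$ and $1/2<\alpha<2$ it is exactly $n^{-5/6}$, and this is the minimax rate when $1<\alpha<2$.
The modes with $|l|\le M$ would give only $n^{-5/8}$, even if they were observed without error and in continuous time.

\section{Proofs}

Throughout, $M$ is large. Implied constants depend only on $d,\alpha,\gamma,\Theta,w$ and the bounds on $N/M$.
A dot denotes $\partial_\theta$. Let $\T=\mathbb R/2\pi N\Z$ and
\[
\varphi(u)=(1+\langle u\rangle)^{-2},\qquad \varphi_l(u)=\varphi(u-\omega_l)+\varphi(u+\omega_l).
\]
Then $\int_\T\varphi\lesssim1$ and $\varphi*\varphi\lesssim\varphi$. Note that $2a>d+2$.

The spectral density of $r_l$ is
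\[
s_l(u)=\frac{\theta^2(\pi|l|)^{-2\alpha}}{2\pi\{(\omega_l^2-u^2)^2+4\gamma^2u^2\}}
\asymp\frac{|l|^{-2\alpha}}{(1+|u-\omega_l|)^2(1+|u+\omega_l|)^2},
\]
and $|\dot s_l|/s_l\lesssim1+|l|/(1+||u|-\omega_l|)$.
Put $g_l(u)=\sum_{m\in\Z}s_l(u+2\pi Nm)$ and $f_k=\sum_{l\in[k]}g_l$.
These functions are even, and the sampled process $\check x_k$ has spectral density $(\sigma/\theta)^2f_k$ on $\T$.
The bounds on $s_l$ give
\begin{align}
&g_l(u)\lesssim|l|^{-a}\varphi_l(u),\quad\mbox{with $\asymp$ if $|l|\ge M$ or $\langle u-\omega_l\rangle\le1$},\label{g1}\\
&h(u)\lesssim(1+\langle u-v\rangle)^4h(v)\quad\mbox{for $h=g_l$ and $h=f_k$},\label{g2}\\
&|\dot g_l|\lesssim(1+|l|\varphi_l^{1/2})g_l\lesssim|l|g_l.\label{g3}
\end{align}
Each class $[k]$ contains an index with $M\le|l|\lesssim M$. Hence
\begin{equation}\label{floor}
f_k\gtrsim M^{-a-2}.
\end{equation}

Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Set
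\[
f_k^{\le R}=\sum_{l\in[k]}\chi(|l|/R)g_l,\qquad f_k^{>R}=f_k-f_k^{\le R},\qquad f_k^R=f_k^{\le2R}-f_k^{\le R},
\]
and let $\bar f_k^R$ be the mean of $f_k^R$ over $\T$. We use the norm
$\|h\|^2=\int_\Theta\sum_{k\in\mathcal K}\int_\T|h_k|^2du\,d\theta$.

\begin{lemma}\label{l1}
For $R\ge M/2$,
\[
\|f^R-\bar f^R\|^2\lesssim R^{d-2a},\qquad \|\dot f^{>R}\|^2\lesssim R^{d+2-2a}.
\]
Here $\dot f^{>R}=\sum_{m\ge0}\dot f^{2^mR}$ converges in $\|\cdot\|$.
In particular, for bounded $\phi$, the map $\theta\mapsto\int_\T f_k\phi$ is absolutely continuous with derivative $\int_\T\dot f_k\phi$.
\end{lemma}

\pf{Lemma \ref{l1}}
We have $g_l(u)=(2\pi N)^{-1}\sum_{\tau\in N^{-1}\Z}r_l(\tau)e^{-\ii u\tau}$, and $r_l(0)$ is free of $\theta$.
By (\ref{cov}), each of $R^a(f_k^R-\bar f_k^R)$ and $R^{a-1}\dot f_k^R$ is a sum of two functions of the form
\[
H_k(u)=\frac1N\sum_{\tau\ne0}e^{-\ii u\tau}\sum_{l\in[k]}b_{\tau,\theta}(|l|/R)e^{\pm\ii\omega_l\tau},
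\]
where $b_{\tau,\theta}$ is supported in $[1,4]$ and $|b_{\tau,\theta}^{(m)}|\le C_me^{-\gamma|\tau|/2}$ for all $m$.
The factor $e^{\pm\ii(\nu_l-\omega_l)\tau}$ has been absorbed in $b_{\tau,\theta}$.
Since $2a>d+2$, it suffices to show that $\|H\|^2\lesssim R^d$. Put
\[
G_\tau(y)=\int_{\mathbb R^d}b_{\tau,\theta}(|\xi|/R)e^{\ii\pi(\xi\cdot y\pm\theta\tau|\xi|)}d\xi .
\]
Extend the sum over $k$ to $(\Z/2M\Z)^d$ and apply Parseval's identity in $u$ and in $k$.
By Poisson summation, the Fourier transform in $k$ at the point $y\in M^{-1}\Z^d/2\Z^d$ is $\sum_{m\in\Z^d}G_\tau(y+2m)$.
The Cauchy--Schwarz inequality in $m$ then gives
\begin{equation}\label{pars}
\sum_k\int_\T|H_k|^2du\lesssim\frac1{NM^d}\sum_{\tau\ne0}\ \sum_{y\in M^{-1}\Z^d}(1+|y|)^{d+1}|G_\tau(y)|^2.
\end{equation}
The Fourier transform of surface measure on the unit sphere has the form $\sum_\pm e^{\pm\ii|z|}V_\pm(|z|)$, with $|V_\pm^{(m)}(t)|\le C_m(1+t)^{-(d-1)/2-m}$. See Sogge (1993, Theorem 1.2.1); the case $d=1$ is trivial.
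Write $E=1+R\,\big||y|-\theta|\tau|\big|$. Integration by parts in $|\xi|$ yields, for every $m$,
\[
|G_\tau(y)|\le C_me^{-\gamma|\tau|/2}R^d(1+R|y|)^{-(d-1)/2}E^{-m}.
\]
Since $R|\tau|\lesssim(1+R|y|)E$ and $1+|y|\lesssim(1+|\tau|)E$, it follows that
\[
(1+|y|)^{d+1}|G_\tau(y)|^2\lesssim e^{-\gamma|\tau|/2}R^{d+1}|\tau|^{1-d}E^{-d-2}.
\]
For $\tau\ne0$ we have $R|\tau|\gtrsim M|\tau|\gtrsim1$.
There are $O((M|\tau|)^d)$ points with $|y|\le2\theta_+|\tau|$, and for each of them $\int_\Theta E^{-d-2}d\theta\lesssim1/(R|\tau|)$.
For the other points $E\ge R|y|/2$. Therefore
$\sum_y\int_\Theta E^{-d-2}d\theta\lesssim(M|\tau|)^d/(R|\tau|)$.
Substituting in (\ref{pars}) gives $\|H\|^2\lesssim R^dN^{-1}\sum_\tau e^{-\gamma|\tau|/2}\lesssim R^d$. \hfill$\Box$

\medskip
Next we measure the interference between aliases. For $l\in\mathcal I(K)$ and $l'\in[l]\setminus\{l\}$ put
$q(l,l')=\min\{1,(K/|l'|)^a\varphi_{l'}(\omega_l)\}$. Summing over all such pairs, define
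\[
Q(\theta)=\sum q(l,l'),\qquad Q'(\theta)=\sum(1+|l'|/K)\,q(l,l').
\]

\begin{lemma}\label{l2}
Let $M^{-1/(10d)}\le\eta\le1$ and $M^{1/20}\le K\le\eta\bar K_M$.

{\rm(i)} $\int_\Theta Q\,d\theta\lesssim\eta^{1/2}K^d$.

{\rm(ii)} If $d\ge3$ and $a>d+1$, then $\sup_\Theta Q'\lesssim\eta^{1/2}K^d$.
\end{lemma}

\pf{Lemma \ref{l2}}
For $R=1,2,4,\dots$, let $Q_R$ be the part of $Q$ with $R\le|l'|<2R$.
The difference $l'-l\in2M\Z^d\setminus\{0\}$ takes $O((\max\{K,R\}/M)^d)$ values, each for $O(\min\{K,R\}^d)$ pairs.
So there are $O(K^d(R/M)^d)$ pairs.
If $K\le M/4$, all pairs have $|l'|\ge3M/2$.

Let $\beta=(K/R)^a$ and $\phi=\min\{1,\beta\varphi\}$. Then $q(l,l')\le\sum_\pm\phi(\pi\theta(|l|\pm|l'|))$ and $\int_\T\phi\lesssim\beta_*:=\min\{\beta,\sqrt\beta\}$.
If a random variable $Z$ has a density $O(1/b)$ supported on an interval of length $O(b)$, then
\begin{equation}\label{dens}
E[\phi(Z)]\lesssim\beta_*(1/N+1/b).
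\end{equation}
We show that the bound
\begin{equation}\label{QR}
Q_R\lesssim K^d(R/M)^d\min\Big\{1,\frac{\beta_*}{\min\{K,R,M\}}\Big\}
\end{equation}
holds in case (i) after integration over $\Theta$ and removal of some negligible pairs, and in case (ii) for each $\theta$.

In case (i), apply (\ref{dens}) with $\theta$ uniform on $\Theta$ and $b=\big||l|\pm|l'|\big|$.
This gives (\ref{QR}) for the pairs with $\big||l|-|l'|\big|\ge M/8$.
The other pairs occur only if $K>M/4$, and they have $K/2\le|l'|\le3K$. For them $\beta\asymp1$ and
\[
\int_\Theta q(l,l')\,d\theta\lesssim\min\{1,\big||l|-|l'|\big|^{-1}\}.
\]
Write $l'=l+2Mj$, where $0<|j|\lesssim K/M$. Then $\big||l|-|l'|\big|\gtrsim(M/K)\big|j\cdot l+M|j|^2\big|$.
Fix $j$, and sum over the coordinate $l_p$ for which $|j_p|$ is largest. That sum is $O(K(M|j|)^{-1}\log M)$.
The total contribution of these pairs is therefore at most a constant times
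\[
K^{d-1}(K/M)^d\log^2M\le K^dM^{-1/d}\log^2M\lesssim\eta^{1/2}K^d.
\]

In case (ii), fix the difference of the two indices. Sum over $x=l$ if $K\le R$, and over $x=l'$ otherwise. The other index is $x+z$ with $z$ fixed and $|z|\ge2M$.
For bounded $R$, (\ref{QR}) is just the count of pairs.
Otherwise, since $\phi$ changes by a bounded factor under bounded shifts, the sum is at most a constant times
$\sum_\pm\int\phi(\pi\theta(|x|\pm|x+z|))dx$, taken over a shell $|x|\asymp\min\{K,R\}$.
Let $x$ be uniform on the sphere of radius $r$. As $d\ge3$, the cosine of the angle between $x$ and $z$ has a bounded density.
Hence $|x+z|$ has a density $O(1/b)$ on an interval of length $2b$, where $b=\min\{r,|z|\}$.
Now (\ref{dens}) gives (\ref{QR}).

It remains to sum the right side of (\ref{QR}), divided by $K^d$, over $R$.
If $K\le M/4$, the sum is $O(1/K)$, and $1/K\le\eta^{1/2}$.
Let $K>M/4$. We have $(K/M)^{a/2}\le\eta^{a/2}M$ and $(K/M)^d\le\eta^dM$, and $(K/M)^d\log M\le\eta^dM$ if $a=2d$.
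\begin{itemize}
\item The scales $R\le\sqrt\eta M$ contribute $O(\eta^{d/2})$.
\item For $\sqrt\eta M<R\le M$ the terms are $O(\eta^{a/2}(M/R)^{a/2})$, with sum $O(\eta^{a/4})$.
\item For $M<R\le K$ the terms are $O((R/M)^{d-a/2}(K/M)^{a/2}/M)$. Their sum is $O(\eta^d)$ in each of the cases $a<2d$, $a=2d$ and $a>2d$.
\item For $R>\max\{K,M\}$ the terms are $O((R/M)^d(K/R)^a/M)$, with sum $O(\eta^d)$.
\end{itemize}
If $a>d+1$, all these bounds remain valid with the extra weight $1+R/K$. \hfill$\Box$

\medskip
For $\Lambda\ge2$ let $R=\max\{\Lambda K,M/2\}$ and $\Psi_k=\sum_{l\in[k]\cap\mathcal I(K)}\varphi_l$. Define
\[
\mathcal E(\theta)=K^{-d}\Big\{\Lambda Q(\theta)+K^{a-1}\sum_{k\in\mathcal K}\int_\T|\dot f_k^{>R}|\Psi_k\,du\Big\}.
\]
This function does not depend on $\vartheta$.

\begin{lemma}\label{l3}
Let $M^{1/20}\le K\le M^2$, let $\vartheta\in\Theta$ be fixed, and let $\theta\in\Theta$ satisfy $|\theta-\vartheta|\le3\delta/K$.

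{\rm(i)} ${\rm Var}_{\theta,\sigma}(S)\lesssim K^d+Q(\theta)$.

{\rm(ii)} $F$ is absolutely continuous, and there are $c_1,C_1>0$ such that, for almost all such $\theta$,
\[
-\dot F(\theta)\ge K^{d+1}\{c_1-C_1\mathcal E(\theta)\}.
\]
If $a>d+1$, then $\mathcal E$ may be replaced by $K^{-d}Q'$.
\end{lemma}

\pf{Lemma \ref{l3}}
Note that $|v_l-\omega_l|\le6\pi\delta=o(1)$.
The indices in $\mathcal I(K)\setminus\mathcal J$ lie in $O(1+K/N)$ shells of thickness $O(\log M)$, so $\#\mathcal J\asymp K^d$.

Let $l\in\mathcal J\cap[k]$. Let $T_l(u)\in\mathbb C^2$ be the transfer function of $(A_l,B_l)$, obtained by putting $e^{\ii ut_i}$ in place of $\check x_l(t_i)$.
Put $\Gamma_l[h]=\int_\T h\,{\rm Re}(T_lT_l^*)\,du$.
The covariance matrix of $(A_l,B_l)$ is $(\sigma/\theta)^2\Gamma_l[f_k]$.
With $\hat w(u)=\int w(t)e^{\ii ut}dt$, Poisson summation shows that
\[
|T_l(u)|\lesssim\sum_\pm(1+\langle u\pm v_l\rangle)^{-4},\qquad
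T_l(v_l+u)=\tfrac12\hat w(u)\,(1,\ii e^{\ii u/2})^\top+o(1)\quad(|u|\le1).
\]
The second formula uses $\langle2v_l\rangle\ge\log M$.
For a real unit vector $(z_1,z_2)$ and $|u|\le1$ we have $|z_1+\ii z_2e^{\ii u/2}|^2\ge1-\sin(1/2)$, and $|\hat w(u)|\gtrsim1$.
Together with (\ref{g2}), this gives
\begin{equation}\label{nondeg}
\Gamma_l[h]\asymp h(v_l)I_2\qquad\mbox{for $h=f_k$ and $h=g_{l'}$},
\end{equation}
in the order of symmetric matrices.

(i) Terms of $S$ from different classes are independent.
For distinct $l,l'\in\mathcal J\cap[k]$, (\ref{g2}) and $\varphi*\varphi\lesssim\varphi$ give
\[
\int_\T f_k|T_l||T_{l'}|\,du\lesssim\sqrt{f_k(v_l)f_k(v_{l'})}\;q(l,l').
\]
By (\ref{nondeg}), linear functions of $(A_l,B_l)$ and of $(A_{l'},B_{l'})$ have correlation $O(q(l,l'))$.
For jointly Gaussian vectors, the maximal correlation of square integrable functions equals that of linear functions (Kolmogorov and Rozanov, 1960).
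The two signs therefore have covariance $O(q(l,l'))$, which proves (i).

(ii) Absolute continuity follows from Lemma \ref{l1} and (\ref{floor}).
We first consider the mode $l$ alone. Uniformly in $|\tau|\le1$, (\ref{cov}) gives
\[
r_l(\tau)=r_l(0)\{e^{-\gamma|\tau|}\cos v_l\tau+o(1)\},\qquad
\dot r_l(\tau)=-\pi|l|r_l(0)\{\tau e^{-\gamma|\tau|}\sin v_l\tau+o(1)\}.
\]
Insert these in the double sums over times $s,t$ which define $\Gamma_l[g_l]$ and $\Gamma_l[\dot g_l]$, and expand the products of sines and cosines.
Each term is constant or oscillates with phase $2v_ls$, $2v_lt$ or $2v_l(t-s)$.
Summation by parts shows that the oscillating terms contribute a relative amount $O(1/\langle2v_l\rangle)=o(1)$. Thus
\begin{equation}\label{main}
\Gamma_l[g_l]=\tfrac14r_l(0)\{\kappa_0I_2+o(1)\},\qquad
\Gamma_l[\dot g_l]_{12}=-\tfrac14\pi|l|r_l(0)\{\kappa_1+o(1)\},
\end{equation}
where
\[
\kappa_0=\iint w(s)w(t)e^{-\gamma|t-s|}ds\,dt>0,\qquad
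\kappa_1=\iint w(s)w(t-\tfrac12)(t-s)e^{-\gamma(t-s)}ds\,dt>0.
\]

The function $\Phi(\Gamma)=\arcsin(\Gamma_{12}/\sqrt{\Gamma_{11}\Gamma_{22}})$ is smooth and homogeneous of degree zero on positive definite matrices. We have
\[
\partial_\theta\arcsin\rho_l=D\Phi(\Gamma_l[f_k])\,\Gamma_l[\dot f_k].
\]
By (\ref{g1}), (\ref{g3}) and (\ref{nondeg}), for $l'\in[l]$,
\[
|D\Phi(\Gamma_l[f_k])|\lesssim\frac1{f_k(v_l)}\lesssim K^a,\qquad
|\Gamma_l[\dot g_{l'}]|\lesssim|l'|g_{l'}(v_l),
\]
and $g_{l'}(v_l)/f_k(v_l)\lesssim q(l,l')$ if $l'\ne l$.
Put $q_l=\sum_{l'}q(l,l')$ and split
$\dot f_k=\dot g_l+(\dot f_k^{\le R}-\dot g_l)+\dot f_k^{>R}$.

The matrices $\Gamma_l[f_k]/f_k(v_l)$ and $\Gamma_l[g_l]/g_l(v_l)$ lie in a fixed compact set of positive definite matrices.
They differ by $O(q_l)$, and $g_l(v_l)/f_k(v_l)=1+O(q_l)$.
By (\ref{main}), the first part of $\dot f_k$ therefore contributes
\[
D\Phi(\Gamma_l[g_l])\,\Gamma_l[\dot g_l]+O(Kq_l)=-\pi|l|\{\kappa_1/\kappa_0+o(1)\}+O(Kq_l).
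\]
The second part vanishes if $R=M/2$. Otherwise it involves only $l'\ne l$ with $|l'|\le2\Lambda K$, and it contributes $O(\Lambda Kq_l)$.
The third part contributes $O(K^a\int_\T|\dot f_k^{>R}|\varphi_l)$.
Summing over $l\in\mathcal J$ gives the stated inequality.
If $a>d+1$, the series $\sum_{l'}\dot g_{l'}$ converges uniformly, and the last two parts together contribute $O(\sum_{l'}|l'|q(l,l'))$. \hfill$\Box$

\pf{Theorem \ref{t1}}
The indices in $\mathcal I(K_0)$ belong to different classes.
For such an index, (\ref{cov}) and (\ref{alias}) show that $\check x_l(t_1)$ and $\check x_l(t_1+\tau_0)$ have correlation $\cos\omega_l\tau_0+O(1/K_0)$, where $1\lesssim\omega_l\tau_0\le\pi/2$.
Their signs thus differ with probability $\theta|l|\tau_0+O(1/K_0)$. By independence,
\begin{equation}\label{pilot}
E_{\theta,\sigma}[(\hat\theta_0-\theta)^2]\lesssim K_0^{-d}+K_0^{-2}\lesssim M^{-1/2}.
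\end{equation}

Consider one of the nine levels, and call it $K$ for the moment. It satisfies the hypothesis of Lemma \ref{l2}.
Take $\Lambda=2\eta^{-1/4}$. Since $\varphi*\varphi\lesssim\varphi$, we have $\|\Psi\|^2\lesssim K^d+\int_\Theta Q\lesssim K^d$.
Lemmas \ref{l1} and \ref{l2} and the Cauchy--Schwarz inequality give
\[
\int_\Theta\mathcal E\,d\theta\lesssim\Lambda\eta^{1/2}+(K/R)^{a-1-d/2}\lesssim\eta^p
\]
for some $p\in(0,1/4]$.
Let $\Theta_{M,\eta}$ consist of those $\theta$ for which, at all nine levels,
\begin{equation}\label{good}
Q(\theta)\le K^d\qquad\mbox{and}\qquad
\Big|\int_\theta^{\theta'}\mathcal E\Big|\le\frac{c_1}{2C_1}|\theta'-\theta|\quad\mbox{for all }\theta'\in\Theta.
\end{equation}
By Markov's inequality and the Hardy--Littlewood maximal inequality, its complement has measure $O(\eta^p)$.

Fix $\theta\in\Theta_{M,\eta}$ and let $\Omega_m=\{|\hat\theta_{m-1}-\theta|\le\delta/K^{(m)}\}$.
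On $\Omega_m$, the point $\vartheta$ used in step $m$ is one of at most seven nonrandom grid points within $3\delta/K^{(m)}$ of $\theta$.
For each of these points, Lemma \ref{l3} and (\ref{good}) give ${\rm Var}(S)\lesssim(K^{(m)})^d$ and
\[
|F(\theta')-F(\theta)|\ge\tfrac12c_1(K^{(m)})^{d+1}|\theta'-\theta|
\]
for all $\theta'$ in the search interval.
That interval contains $\theta$, so $|F(\hat\theta_m)-F(\theta)|\le2|S-F(\theta)|$.
Chebyshev's inequality and a union bound over the seven points yield
\begin{equation}\label{step}
P_{\theta,\sigma}\big(\Omega_m\cap\{|\hat\theta_m-\theta|>z\}\big)\lesssim(K^{(m)})^{-d-2}z^{-2},\qquad z>0.
\end{equation}
Since $K^{(1)}\le M^{0.21}$, (\ref{pilot}) gives $P(\Omega_1^c)\lesssim M^{-0.08}\log^2M$.
Since $K^{(m+1)}=(K^{(m)})^{4/3}$, (\ref{step}) gives $P(\Omega_m\setminus\Omega_{m+1})\lesssim(K^{(m)})^{-1/3}\log^2M$.
After decreasing $p$, we obtain $P(\Omega_9^c)\lesssim M^{-p}$.
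Now (\ref{step}) with $m=9$ proves (\ref{upper}). \hfill$\Box$

\medskip
For the lower bounds, let $\Sigma[h]$ be the matrix with entries $\int_\T e^{\ii u(t_i-t_j)}h(u)du$, $1\le i,j\le N$. We write $|\cdot|_F$ for the Frobenius norm.
The next lemma rests on a bound for Christoffel functions of a kind familiar for doubling weights (Mastroianni and Totik, 2000).

\begin{lemma}\label{l4}
For every real even $h\in L^2(\T)$,
\[
\big|\Sigma[f_k]^{-1/2}\Sigma[h]\Sigma[f_k]^{-1/2}\big|_F^2\lesssim\int_\T(h/f_k)^2du.
\]
\end{lemma}

\pf{Lemma \ref{l4}}
Let $V$ be the span of the functions $e^{\ii ut_i}$ in $L^2(f_kdu)$, with orthonormal basis $P_1,\dots,P_N$.
The left side equals $\sum_{i,j}|\int P_i\bar P_jh|^2$. By Bessel's inequality it is at most $\int(h/f_k)^2\sum_i|P_i|^2f_k$.
Take $\psi\in C_c^\infty(\mathbb R)$ equal to one on $[0,1]$, and put $D(u)=(2\pi N)^{-1}\sum_{\tau\in N^{-1}\Z}\psi(\tau)e^{\ii u\tau}$.
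Then $|D(u)|\lesssim(1+\langle u\rangle)^{-4}$, and $P=P*D$ for $P\in V$.
If $P$ has unit norm, (\ref{g2}) gives
\[
|P(u)|^2\le\int_\T|D(u-v)|^2f_k(v)^{-1}dv\lesssim1/f_k(u).
\]
The supremum of $|P(u)|^2$ over such $P$ is $\sum_i|P_i(u)|^2$, and the lemma follows. \hfill$\Box$

\pf{Theorem \ref{t2}}
Let $I(\theta)$ be the Fisher information for $\theta$ when $\sigma$ is known. It exists for almost every $\theta$ by Lemma \ref{l1}.
Lemma \ref{l4}, with $h=\dot f_k-2f_k/\theta$, gives
$\int_\Theta I\,d\theta\lesssim n+\|\dot f/f\|^2$.
Write $K=K_M$, and note that $n\lesssim K^{d+2}$. We claim that
\begin{equation}\label{info}
\int_\Theta I\,d\theta\lesssim\underline r_M^{-2}.
\end{equation}
By (\ref{g3}),
\begin{equation}\label{low}
(\dot f_k^{\le R}/f_k)^2\lesssim1+\min\Big\{R^2,\sum_{l\in[k],\,|l|\le2R}|l|^2\varphi_l\Big\}.
\end{equation}

If $a\ge2d$, then $f_k\gtrsim K^{-a}$ by (\ref{floor}). Hence (\ref{low}) and Lemma \ref{l1} give
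\[
\|\dot f/f\|^2\lesssim n+\sum_{|l|\le2K}|l|^2+K^{2a}\|\dot f^{>K}\|^2\lesssim K^{d+2}.
\]

Let $a<2d$. Then $d\ge2$, and $\Theta\times\mathcal K\times\T$ has measure of order $n\asymp K^d$. Put $R_j=2^jK$ for $j\ge0$.
Since $R_j/M$ is large, $\bar f_k^{R_j}\asymp R_j^{-a}(R_j/M)^d/N$.
So for a small constant $c_0>0$,
\[
\bar f_k^{R_j}\ge2\lambda_j,\qquad \lambda_j:=c_0K^{-a}2^{-j(a-d)}.
\]
As $f\ge f^{R_j}$, Chebyshev's inequality and Lemma \ref{l1} show that $\{f<\lambda_j\}$ has measure
$O(R_j^{d-2a}\lambda_j^{-2})=O(K^d2^{-jd})$.
Let $U_j$ be the set on which $j$ is the smallest index with $f\ge\lambda_j$.
It has measure $O(K^d2^{-jd})$, and by (\ref{floor}) it is empty unless $j\lesssim\log M$.
By (\ref{low}) and Lemma \ref{l1},
\[
\|1_{U_j}\dot f/f\|^2\lesssim R_j^2K^d2^{-jd}+\lambda_j^{-2}R_j^{d+2-2a}\lesssim K^{d+2}2^{-j(d-2)}.
\]
The sum over $j$ is $O(K^{d+2})$ if $d\ge3$, and $O(K^4\log M)$ if $d=2$. This proves (\ref{info}).

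Put $h=x\underline r_M$, $J=\lceil x^{-1/2}\rceil$ and $\Pi(\theta)=P_{\theta,\sigma}(|\tilde\theta-\theta|\le h)$.
The covariance matrix of the data is absolutely continuous in $\theta$ and positive definite.
Hence the total variation distance between the laws at $\theta<\theta'$ is at most $\int_\theta^{\theta'}\sqrt I$.
The events $\{|\tilde\theta-\theta-3hj|\le h\}$, $0\le j<J$, are disjoint, so
\[
\sum_{j=0}^{J-1}\Pi(\theta+3hj)\le1+J\int_\theta^{\theta+3hJ}\sqrt I,\qquad \theta_-\le\theta\le\theta_+-3hJ.
\]
Integrating over these $\theta$ and using (\ref{info}), we obtain
\[
\int_\Theta\Pi\,d\theta\le\frac{{\rm Leb}(\Theta)}J+3hJ\Big(1+\int_\Theta\sqrt I\,d\theta\Big)\lesssim\sqrt x.
\]
If the range of $\theta$ above is empty, this bound is trivial. \hfill$\Box$

\pf{Corollary \ref{c1}}
With $\eta=e^{-\sqrt{\log M}}$, the numbers $\eta^p$ are summable along the powers of $2$.
The first assertion follows from Theorem \ref{t1} and the Borel--Cantelli lemma.
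By Theorem \ref{t2}, for each rational $\epsilon>0$ the integrals over $\Theta$ of the second probabilities are summable.
These probabilities therefore tend to zero almost everywhere. \hfill$\Box$

\pf{Theorem \ref{t3}}
By Lemma \ref{l2}(ii), we can fix $\eta$ so small that $K^{-d}Q'\le\min\{1,c_1/(2C_1)\}$ on $\Theta$ at all nine levels.
Then (\ref{good}), with $K^{-d}Q'$ in place of $\mathcal E$, holds for every $\theta$.
By the last assertion of Lemma \ref{l3}, the rest of the proof of Theorem \ref{t1} applies unchanged.
The minimax lower bound follows from Theorem \ref{t2} with $x$ a small constant. \hfill$\Box$

\pf{Theorem \ref{t4}}
For $K\le\eta M$ with $\eta\le1/4$ and $a>2$, we have
$Q'\lesssim K\sum_{j\ne0}(K/(M|j|))^{a-1}\lesssim\eta^{a-1}K$.
So (ii) follows as in the proof of Theorem \ref{t3}.

For (i), let $g_l,f_k,\varphi_l$ refer to $\theta=1$, and let $g_l^+,f_k^+$ refer to $\theta=1+h$.
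For $l\in[k]$ we have $\pi l\equiv\pi k$ modulo $2\pi N$. Hence $\varphi_l=\varphi_k$, and (\ref{g1}) gives $f_k\gtrsim g_k+M^{-a}\varphi_k$.
For $|l|\le1/h$, integration of (\ref{g3}) gives $|g_l^+-g_l|\lesssim h(1+|l|\varphi_k^{1/2})g_l$. Therefore
\[
\sum_{l\in[k],\,|l|\le1/h}|g_l^+-g_l|\lesssim h(1+ML_M\varphi_k^{1/2})f_k,
\]
where $L_M=1$ if $a>2$ and $L_M=\log M$ if $a=2$.
For $|l|>1/h$ we have $|l|^{-a}\lesssim h^a(1+|hl|)^{-2}$ and $g_l^+(u)\lesssim|l|^{-a}\sum_\pm\varphi(u\pm\pi k\pm\pi hl)$, with equal signs.
The points $\pi hl$, $l\in[k]$, have spacing $2\pi hM\le1$.
Comparing the sum with an integral and using $\varphi*\varphi\lesssim\varphi$, we get
\[
\sum_{l\in[k],\,|l|>1/h}(g_l^++g_l)\lesssim h^{a-1}M^{-1}\varphi_k\lesssim(hM)^{a-1}f_k.
\]
The factor $(\sigma/\theta)^2$ changes by a relative amount $O(h)$.
Let $\Sigma$ and $\Sigma^+$ be the covariance matrices of the data at $1$ and $1+h$. Lemma \ref{l4} yields
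\[
\big|\Sigma^{-1/2}(\Sigma^+-\Sigma)\Sigma^{-1/2}\big|_F^2\lesssim M^2h^2+M^3h^2L_M^2+M^2(hM)^{2a-2}\lesssim\epsilon^2.
\]
For small $\epsilon$, the Kullback--Leibler divergence of the two Gaussian laws is then $O(\epsilon^2)$.
By Pinsker's inequality their total variation distance is at most $1/2$, which proves (i). \hfill$\Box$

\section*{References}
\begin{description}
\item Assaad, O., Gamain, J.\ and Tudor, C.\ A.\ (2022). Quadratic variation and drift parameter estimation for the stochastic wave equation with space-time white noise. {\it Stochastics and Dynamics}, {\bf 22}, 2240014.
\item Bibinger, M.\ and Trabs, M.\ (2020). Volatility estimation for stochastic PDEs using high-frequency observations. {\it Stochastic Processes and their Applications}, {\bf 130}, 3005--3052.
\item Cialenco, I.\ (2018). Statistical inference for SPDEs: an overview. {\it Statistical Inference for Stochastic Processes}, {\bf 21}, 309--329.
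\item Hildebrandt, F.\ and Trabs, M.\ (2021). Parameter estimation for SPDEs based on discrete observations in time and space. {\it Electronic Journal of Statistics}, {\bf 15}, 2716--2776.
\item Kaino, Y.\ and Uchida, M.\ (2019). Parametric estimation for a parabolic linear SPDE model based on sampled data. arXiv:1909.13557.
\item Kamatani, K.\ and Uchida, M.\ (2015). Hybrid multi-step estimators for stochastic differential equations based on sampled data. {\it Statistical Inference for Stochastic Processes}, {\bf 18}, 177--204.
\item Kedem, B.\ (1986). Spectral analysis and discrimination by zero-crossings. {\it Proceedings of the IEEE}, {\bf 74}, 1477--1493.
\item Koike, Y.\ (2017). On the asymptotic structure of Brownian motions with a small lead-lag effect. {\it Journal of the Japan Statistical Society}, {\bf 47}, 75--105.
\item Kolmogorov, A.\ N.\ and Rozanov, Yu.\ A.\ (1960). On strong mixing conditions for stationary Gaussian processes. {\it Theory of Probability and its Applications}, {\bf 5}, 204--208.
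\item Liu, W.\ and Lototsky, S.\ V.\ (2010). Parameter estimation in hyperbolic multichannel models. {\it Asymptotic Analysis}, {\bf 68}, 223--248.
\item Markussen, B.\ (2003). Likelihood inference for a discretely observed stochastic partial differential equation. {\it Bernoulli}, {\bf 9}, 745--762.
\item Mastroianni, G.\ and Totik, V.\ (2000). Weighted polynomial inequalities with doubling and $A_\infty$ weights. {\it Constructive Approximation}, {\bf 16}, 37--71.
\item Pasemann, G.\ and Rei{\ss}, M.\ (2025). Information bounds for inference in stochastic evolution equations observed under noise. arXiv:2505.14051.
\item Sogge, C.\ D.\ (1993). {\it Fourier Integrals in Classical Analysis}. Cambridge University Press, Cambridge.
\item Tiepner, A., Trabs, M.\ and Ziebell, E.\ (2026). Statistical inference for the stochastic wave equation based on discrete observations. arXiv:2602.04708.
\item Tiepner, A.\ and Ziebell, E.\ (2024). Parameter estimation in hyperbolic linear SPDEs from multiple measurements. arXiv:2407.13461.
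\item Tonaki, Y., Kaino, Y.\ and Uchida, M.\ (2026). Small noise asymptotics for linear parabolic SPDEs in two space dimensions with unknown damping factors. arXiv:2609.11162.
\item Ziebell, E.\ (2024). Non-parametric estimation for the stochastic wave equation. arXiv:2404.18823.
\end{description}

\end{document}
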